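\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\vE}{\mathbf E}
\newcommand{\vH}{\mathbf H}
\newcommand{\tE}{\tilde{\mathbf E}}
\newcommand{\tH}{\tilde{\mathbf H}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\Hc}[1]{H(\mathrm{curl};#1)}

\begin{document}
\title[Enclosing electromagnetic obstacles]{Enclosing electromagnetic obstacles by a div--curl argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
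We give a short proof of Zhou's theorem that the enclosure method recovers the convex hull of a magnetic-hard or magnetic-soft obstacle in a known non-dissipative medium. The reflected field is controlled by weak convergence and Plancherel's formula. The proof covers variable backgrounds, Lipschitz obstacles and all directions.
\end{abstract}

\maketitle

\section{Introduction}
A body $\Omega\subset\R^3$ with known permittivity $\eps(x)$ and permeability $\mu(x)$ contains an unknown obstacle $D$. Outside the obstacle, a time-harmonic field solves
\begin{equation}\label{max}
\nabla\wedge\vE=i\omega\mu\vH,\qquad \nabla\wedge\vH=-i\omega\eps\vE .
\end{equation}
The obstacle is \emph{magnetic-hard} if $\nu\wedge\vH=0$ on $\partial D$, and \emph{magnetic-soft} if $\nu\wedge\vE=0$ there. The problem is to locate $D$ from the impedance map $\nu\wedge\vE|_{\partial\Omega}\mapsto\nu\wedge\vH|_{\partial\Omega}$.

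Ikehata's enclosure method \cite{I,I2} approaches such problems with the complex geometric optics (CGO) solutions of Calder\'on \cite{C} and Sylvester and Uhlmann \cite{SU}. An indicator function computed from the data shows whether a given half-space meets $D$. At nonzero frequency the indicator is a difference of two energies, and the difficulty is to prove that they do not cancel. For the Helmholtz equation Ikehata did this under a curvature condition on $\partial D$. Sini and Yoshida \cite{SY} removed the condition using layer potentials, and Ikehata \cite{I3} later gave an elementary proof for $C^{1,1}$ obstacles based on $H^2$ regularity.

For Maxwell's equations the theorem is due to Zhou \cite{Z}. That proof uses the CGO solutions of Ola and Somersalo \cite{OS}, polarized so that the magnetic field dominates. It estimates the reflected electric field through $H^2$ boundary regularity for a dual mixed problem and the asymptotics of a surface integral at a point of nonzero curvature. Kar and Sini \cite{KS} treated Lipschitz obstacles and all directions in a constant background, using the invertibility of Maxwell layer potentials in $L^p$-based spaces. Kuan, Lin and Sini \cite{KLS} treated anisotropic media, which we do not consider, with Meyers-type $L^p$ estimates.

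Our observation is that no such estimate is needed. Normalize the total energy to be one. The incident field then tends weakly to zero on $D$, and by uniqueness the reflected field tends weakly to zero too. Up to a term that tends to zero, the reflected electric energy is a multiple of an integral $\int_{\R^3}u\cdot\overline{\nabla\wedge v}$, and such integrals pass to weak limits. This replaces the dual problem, boundary regularity, layer potentials and $L^p$ theory. Even the stability estimate for the direct problem is not used.

The energy identity and the choice of polarization are Zhou's, the former modelled on \cite{I}. The factorization in Section 3 is that of \cite{OS} in different notation. Lemma \ref{divcurl} is a special case of the div--curl lemma of Murat and Tartar \cite{Mu,Ta}, with its usual Fourier proof. Compactness also handles the term of the wrong sign in the monotonicity method for the Helmholtz equation \cite{HPS}. The new step is Lemma \ref{key}. We prove the borrowed identities and lemmas as well. Apart from textbook facts on Sobolev spaces and interior elliptic regularity, the proof quotes only the standard estimate for Faddeev's kernel.

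Section 2 states the result and Section 3 constructs the CGO solutions. Section 4 proves the reconstruction formula for magnetic-hard obstacles, and Section 5 gives the two changes needed for magnetic-soft ones.

\section{The direct problem and the main result}
Let $\Omega$ be a bounded Lipschitz domain and $D$ a nonempty open Lipschitz set such that $\overline D\subset\Omega$ and $G:=\Omega\setminus\overline D$ is connected. The normal $\nu$ points out of $\Omega$ on $\partial\Omega$ and out of $D$ on $\partial D$. Let $\omega>0$. As in \cite{Z}, the conductivity is zero, and $\eps,\mu$ are positive functions on $\R^3$ with $\eps-\eps_0,\ \mu-\mu_0\in C_0^3(\Omega)$ for constants $\eps_0,\mu_0>0$. The direct problem for a magnetic-hard obstacle is
\begin{equation}\label{bvp}
\eqref{max}\ \text{in } G,\qquad \nu\wedge\vE|_{\partial\Omega}=f,\qquad \nu\wedge\vH|_{\partial D}=0 .
\end{equation}

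\medskip\noindent\textbf{Notations.}
The dot product is bilinear, $\|\cdot\|_U$ is the $L^2(U)$ norm, and $\Hc U$ is the Hilbert space of fields with $u,\nabla\wedge u\in L^2(U)^3$. Solutions of \eqref{max} in a bounded set $U$ are taken in this space. Constants $c,C>0$ are independent of the large parameter, and $A\asymp B$ means $cB\le A\le CB$. We use two standard facts about a bounded Lipschitz open set $U$ with outer normal $\nu$.

(a) The tangential trace $u\mapsto\nu\wedge u$ is bounded from $\Hc U$ to $H^{-1/2}(\partial U)^3$, and
\begin{equation}\label{green}
\int_{\partial U}(\nu\wedge u)\cdot\overline v\,dS=\int_U(\nabla\wedge u)\cdot\overline v-u\cdot\overline{\nabla\wedge v}\,dx
\end{equation}
for $u,v\in\Hc U$. The left side is a duality pairing of the two tangential traces \cite[Theorems 3.29 and 3.31]{Mo}. In particular, $H(\mathrm{curl})$ fields with equal tangential traces on the two sides of an interface glue to an $H(\mathrm{curl})$ field.

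(b) There is a bounded linear extension operator $\Hc U\to\Hc{\R^3}$; see for instance \cite{HLZ}. We fix one for $U=G$ and call it $T$.

\medskip\noindent\textbf{Admissibility.}
To have an impedance map we assume, as in \cite{Z}, that $\omega$ is non-resonant. This means that \eqref{bvp} is solvable for the data considered, and that $f=0$ forces $\vE=\vH=0$. (In \cite{Z} the boundaries are smooth and uniqueness is stated for $H^1$ fields. That is the same condition, since solutions with $f=0$ then lie in $H^1$: apply \cite[Theorems 2.9 and 2.12]{ABDG} after a cutoff near each boundary component.)

\medskip\noindent\textbf{Main result.}
Set $\Lambda_Df=\nu\wedge\vH|_{\partial\Omega}$, where $(\vE,\vH)$ solves \eqref{bvp}. Let $\Lambda_\emptyset$ be the corresponding map without an obstacle. It enters only through the identity $\Lambda_\emptyset(\nu\wedge\vE_0)=\nu\wedge\vH_0$ for known solutions $(\vE_0,\vH_0)$ of \eqref{max} in $\Omega$.

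\begin{theorem}\label{main}
The convex hull of a magnetic-hard or magnetic-soft obstacle $D$ can be reconstructed from $\Lambda_D$. In particular, a convex obstacle can be reconstructed.
\end{theorem}

The explicit formula is given in Theorem \ref{scheme}.

\section{Complex geometric optics solutions}
Let $k=\omega(\eps_0\mu_0)^{1/2}$ and fix orthogonal unit vectors $\rho,\rho^\perp$. For large $\tau$ put
\[
\zeta=-i\tau\rho+\sqrt{\tau^2+k^2}\,\rho^\perp,\qquad\text{so that}\quad\zeta\cdot\zeta=k^2 .
\]
Choose any amplitudes $\eta,\theta\in\CC^3$, depending on $\tau$, such that
\begin{equation}\label{amp}
\zeta\cdot\eta=0,\qquad\theta=k^{-1}\zeta\wedge\eta,\qquad|\eta|\le C,\qquad|\theta|\asymp\tau .
\end{equation}
Then also $\zeta\cdot\theta=0$ and $\zeta\wedge\theta=-k\eta$. The simplest choice is $\eta=\rho\wedge\rho^\perp$.

Fix $\delta\in(-1,0)$, and write $L^2_\delta=L^2(\R^3;(1+|x|^2)^\delta dx)$ and $\Delta_\zeta=\Delta+2i\zeta\cdot\nabla$. The estimate for Faddeev's kernel says that, for large $\tau$ and $F\in L^2_{\delta+1}$, the equation $\Delta_\zeta r=F$ has exactly one solution in $L^2_\delta$, and $\|r\|_{L^2_\delta}\le C\tau^{-1}\|F\|_{L^2_{\delta+1}}$ (see \cite{SU} for $k=0$ and \cite{OPS,OS} for the present setting). Let $W$ be a fixed bounded scalar or matrix function, let $F\in L^2$, and suppose both vanish outside $\Omega$. A Neumann series shows that for large $\tau$
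\begin{equation}\label{fad}
(\Delta_\zeta+W)r=F\ \text{ has exactly one solution in }L^2_\delta,\quad\|r\|_{L^2_\delta}\le C\tau^{-1}\|F\|_\Omega .
\end{equation}

To reduce \eqref{max} to this equation, define for $a\in\CC^3$ the matrices
\[
S^\pm(a)(\varphi,e)=(a\cdot e,\ \varphi a\pm i\,a\wedge e),\qquad(\varphi,e)\in\CC\times\CC^3 .
\]
We have $S^\pm(a)^2=a\cdot a$. Moreover $S^+(a)$ and $S^-(b)$ commute, since both products send $(\varphi,e)$ to
\[
\big((a\cdot b)\varphi-i\,a\cdot(b\wedge e),\ \ (b\cdot e)a+(a\cdot e)b-(a\cdot b)e+i\varphi\,a\wedge b\big).
\]
For a vector field $a(x)$ let $P_a=S^+(\nabla)+S^-(a)$, that is,
\[
P_a(\varphi,e)=\big((\nabla+a)\cdot e,\ (\nabla+a)\varphi+i(\nabla-a)\wedge e\big).
\]
Then $P_{-a}P_a=\Delta+[S^+(\nabla),S^-(a)]-a\cdot a$, and the commutator has order zero. Put
\[
\alpha=\tfrac12\nabla\log\eps,\quad\beta=\tfrac12\nabla\log\mu,\quad\kappa=\omega(\eps\mu)^{1/2},\quad
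L_\pm=\begin{pmatrix}P_{\pm\alpha}&\pm\kappa\\ \mp\kappa&P_{\pm\beta}\end{pmatrix}.
\]
These operators act on $X=(\varphi,e,\psi,h)$. For $X=(0,\eps^{1/2}\vE,0,\mu^{1/2}\vH)$, the equation $L_+X=0$ is exactly \eqref{max} together with its consequences $\nabla\cdot(\eps\vE)=\nabla\cdot(\mu\vH)=0$. The off-diagonal entries of $L_\mp L_\pm$, such as $P_{-\alpha}\kappa-\kappa P_\beta$, have order zero. Hence
\begin{equation}\label{fact}
L_-L_+=\Delta+k^2+W,\qquad L_+L_-=\Delta+k^2+W',
\end{equation}
where the matrices $W,W'$ have entries in $C^1_0(\Omega)$. Finally, the identities $\nabla\wedge\alpha=0$ and $\nabla\kappa=\kappa(\alpha+\beta)$ give
\[
(\nabla-\alpha)\cdot\big((\nabla-\alpha)\wedge e\big)=0,\qquad(\nabla-\alpha)\cdot(\kappa h)=\kappa(\nabla+\beta)\cdot h,
\]
and likewise with $\alpha$ and $\beta$ exchanged. So the two scalar components of $L_-L_+X$ are
\begin{equation}\label{scal}
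(\Delta+\kappa^2+\nabla\cdot\alpha-|\alpha|^2)\varphi,\qquad(\Delta+\kappa^2+\nabla\cdot\beta-|\beta|^2)\psi .
\end{equation}

\begin{proposition}\label{cgo}
For large $\tau$, the system \eqref{max} has exactly one solution in $\R^3$ of the form
\begin{equation}\label{form}
\vE_0=\eps^{-1/2}e^{i\zeta\cdot x}(\eta+R),\qquad\vH_0=\mu^{-1/2}e^{i\zeta\cdot x}(\theta+Q)
\end{equation}
with $R,Q\in L^2_\delta$. It satisfies $\|R\|_{H^1(\Omega)}+\|Q\|_{H^1(\Omega)}\le C$.
\end{proposition}

\begin{proof}
Let $X_0=(0,\eta,0,\theta)$ and $X=e^{i\zeta\cdot x}(X_0+r)$. By \eqref{fact}, the equation $L_-L_+X=0$ reads
\[
(\Delta_\zeta+W)r=-WX_0 .
\]
By \eqref{fad} it has exactly one solution $r\in L^2_\delta$, which proves uniqueness. Since $|X_0|\le C\tau$, we have $\|r\|_{L^2_\delta}\le C$. For each fixed $\tau$, interior elliptic estimates on unit balls show that $r\in H^2_{\rm loc}$ and $\nabla r\in L^2_\delta$. Thus \eqref{fad} applies to
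\[
(\Delta_\zeta+W)\partial_jr=-(\partial_jW)(X_0+r)
\]
and gives $\|\nabla r\|_{L^2_\delta}\le C$.

It remains to show that $\varphi=\psi=0$ and $L_+X=0$. The functions $e^{-i\zeta\cdot x}\varphi$ and $e^{-i\zeta\cdot x}\psi$ are components of $r$, so they lie in $L^2_\delta$. By \eqref{scal} they solve homogeneous equations of the type \eqref{fad}, so they vanish. Next, $L_+(e^{i\zeta\cdot x}X_0)=0$ outside $\Omega$ by \eqref{amp}, so $z:=e^{-i\zeta\cdot x}L_+X$ lies in $L^2_\delta$. From $L_+L_-(L_+X)=0$ we get $(\Delta_\zeta+W')z=0$, and hence $z=0$.
\end{proof}

\begin{remark}
The amplitudes in \cite{Z} are
\[
\eta=|\zeta|^{-1}\big(k^2a-(\zeta\cdot a)\zeta-k\,\zeta\wedge b\big),\qquad\theta=k^{-1}\zeta\wedge\eta,
\]
where $\hat\zeta\cdot a=0$, $\hat\zeta\cdot b=1$ and $\hat\zeta=(\rho^\perp-i\rho)/\sqrt2$. They satisfy \eqref{amp}, because $\zeta=\sqrt2\,\tau\hat\zeta+O(\tau^{-1})$. The solutions there are also built in $\R^3$ from Faddeev's kernel, with remainders in $L^2_\delta$. By uniqueness they are the solutions \eqref{form}, so what follows applies to the indicator function of \cite{Z} itself.
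\end{remark}

\section{The reconstruction scheme}
\begin{definition}
For a solution $(\vE_0,\vH_0)$ of \eqref{max} in $\Omega$, let
\[
I=\int_{\partial\Omega}(\nu\wedge\vE_0)\cdot\overline{\big((\Lambda_D-\Lambda_\emptyset)(\nu\wedge\vE_0)\big)\wedge\nu}\,dS .
\]
For $t\in\R$, the \emph{indicator function} $I_\rho(\tau,t)$ is the value of $I$ for the solution \eqref{form} multiplied by $e^{-\tau t}$.
\end{definition}

\begin{definition}
The \emph{support function} of $D$ is $h_D(\rho)=\sup_{x\in D}x\cdot\rho$.
\end{definition}

\begin{theorem}\label{scheme}
Let $D$ be magnetic-hard and let $\rho\in\mathbb S^2$ be arbitrary. For large $\tau$, uniformly in $t\in\R$, the number $iI_\rho(\tau,t)$ is positive and
\begin{equation}\label{two}
iI_\rho(\tau,t)\asymp\tau^2\int_De^{2\tau(x\cdot\rho-t)}\,dx .
\end{equation}
As $\tau\to\infty$ it tends to $0$ if $t>h_D(\rho)$ and to $\infty$ if $t<h_D(\rho)$. Therefore
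\begin{equation}\label{formula}
h_D(\rho)=\inf\Big\{t\in\R:\lim_{\tau\to\infty}I_\rho(\tau,t)=0\Big\}.
\end{equation}
If $\partial D$ is $C^2$, then also $\liminf_{\tau\to\infty}iI_\rho(\tau,h_D(\rho))>0$.
\end{theorem}

The closed convex hull of $D$ is $\bigcap_\rho\{x:x\cdot\rho\le h_D(\rho)\}$, and a convex $D$ is the interior of this set. So Theorem \ref{scheme} contains the magnetic-hard case of Theorem \ref{main}.

\subsection{An energy identity}
Let $(\vE_0,\vH_0)$ be any solution of \eqref{max} in $\Omega$, and let $(\vE,\vH)$ solve \eqref{bvp} with $f=\nu\wedge\vE_0$. The reflected field $(\tE,\tH)=(\vE-\vE_0,\vH-\vH_0)$ solves \eqref{max} in $G$, with
\begin{equation}\label{refl}
\nu\wedge\tE=0\ \text{ on }\partial\Omega,\qquad\nu\wedge\tH=-\nu\wedge\vH_0\ \text{ on }\partial D .
\end{equation}
Define the magnetic and electric energies
\[
\cM=\int_D\mu|\vH_0|^2+\int_G\mu|\tH|^2,\qquad\cE=\int_D\eps|\vE_0|^2+\int_G\eps|\tE|^2 .
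\]

\begin{lemma}\label{ident}
We have $iI=\omega(\cM-\cE)$ and
\begin{equation}\label{upper}
|I|\le C\big(\|\vE_0\|_D+\|\vH_0\|_D\big)(\cM+\cE)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
For two solutions $(\vE_1,\vH_1)$ and $(\vE_2,\vH_2)$ of \eqref{max} in $U$, formula \eqref{green} becomes
\begin{equation}\label{poy}
\int_{\partial U}(\nu\wedge\vE_1)\cdot\overline{\vH_2}\,dS=i\omega\int_U\mu\vH_1\cdot\overline{\vH_2}-\eps\vE_1\cdot\overline{\vE_2}\,dx .
\end{equation}
Write $[u,v]=\int_{\partial D}(\nu\wedge u)\cdot\overline v\,dS$, and note that $I=\int_{\partial\Omega}(\nu\wedge\vE_0)\cdot\overline{\tH}\,dS$. Apply \eqref{poy} in $G$ to the incident and reflected fields, in both orders. With $B=\int_G\mu\vH_0\cdot\overline{\tH}-\eps\vE_0\cdot\overline{\tE}\,dx$, this gives $I-[\vE_0,\tH]=i\omega B$ and $-[\tE,\vH_0]=i\omega\overline B$. Hence
\begin{equation}\label{recip}
I=[\vE_0,\tH]+\overline{[\tE,\vH_0]} .
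\end{equation}
Replacing $\tE,\tH$ by $T\tE,T\tH$ here and using \eqref{green} in $D$, we obtain \eqref{upper}, because by \eqref{max} the $H(\mathrm{curl})$ norms of a solution are bounded by its $L^2$ norms.

By \eqref{refl}, formula \eqref{recip} can also be written $I=-[\vE_0,\vH_0]-\overline{[\tE,\tH]}$. By \eqref{poy},
\begin{equation}\label{diag}
\begin{aligned}
{}[\vE_0,\vH_0]&=i\omega\int_D\mu|\vH_0|^2-\eps|\vE_0|^2\,dx,\\
{}[\tE,\tH]&=-i\omega\int_G\mu|\tH|^2-\eps|\tE|^2\,dx .
\end{aligned}
\end{equation}
Thus $I=-i\omega(\cM-\cE)$.
\end{proof}

\subsection{Proof of Theorem \ref{scheme}}
We first show that $\cE$ is negligible compared with $\cM$ whenever the incident field is mostly magnetic on $D$. The form of the CGO solutions plays no part in this.

\begin{lemma}\label{divcurl}
Let $u_n,v_n$ be bounded in $\Hc{\R^3}$. Suppose that $u_n$ is supported in $\overline\Omega$ and tends weakly to zero in $L^2$. Then $\int_{\R^3}u_n\cdot\overline{\nabla\wedge v_n}\,dx\to0$.
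\end{lemma}

\begin{proof}
The vector $\xi\wedge\hat v_n(\xi)$ is orthogonal to $\xi$, and the component of $\hat u_n(\xi)$ orthogonal to $\xi$ has length $|\xi\wedge\hat u_n(\xi)|/|\xi|$. By Plancherel's formula, for every $N>0$,
\[
\Big|\int_{\R^3}u_n\cdot\overline{\nabla\wedge v_n}\,dx\Big|\le\Big(\|\hat u_n\|_{\{|\xi|<N\}}+\frac1N\|\nabla\wedge u_n\|_{\R^3}\Big)\|\nabla\wedge v_n\|_{\R^3}.
\]
As $\Omega$ is bounded, the $\hat u_n$ are uniformly bounded and tend to zero pointwise. Let $n\to\infty$ and then $N\to\infty$.
\end{proof}

\begin{lemma}\label{key}
Along any sequence of solutions of \eqref{max} in $\Omega$ with $\|\vE_0\|_D/\|\vH_0\|_D\to0$, we have $\cE/\cM\to0$.
\end{lemma}

\begin{proof}
We omit the index of the sequence and rescale each solution so that $\cM+\cE=1$. Then $\vE_0,\vH_0$ are bounded in $\Hc D$, the fields $\tE,\tH$ are bounded in $\Hc G$, and $\|\vE_0\|_D\to0$. We must show that $\|\tE\|_G\to0$.

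Since $i\omega\mu\vH_0=\nabla\wedge\vE_0$ tends to zero as a distribution on $D$, both $\vE_0$ and $\vH_0$ tend weakly to zero in $\Hc D$. Traces are weakly continuous, so by \eqref{refl} every weak limit point of $(\tE,\tH)$ solves \eqref{bvp} with $f=0$. By uniqueness, $(\tE,\tH)$ tends weakly to zero in $\Hc G^2$.

Now extend the reflected fields to $\R^3$ by
\[
u=\begin{cases}T\tE&\text{in }\Omega,\\0&\text{outside }\Omega,\end{cases}\qquad\quad
v=\begin{cases}-\vH_0&\text{in }D,\\T\tH&\text{outside }D.\end{cases}
\]
The conditions \eqref{refl} say precisely that the tangential traces match. So $u$ and $v$ are bounded in $\Hc{\R^3}$, and $u$ tends weakly to zero. Lemma \ref{divcurl} gives
\begin{equation}\label{hel}
i\omega\int_G\eps|\tE|^2\,dx+\int_Du\cdot\overline{\nabla\wedge v}\,dx=\int_{\R^3}u\cdot\overline{\nabla\wedge v}\,dx\longrightarrow0 .
\end{equation}
The integral over $D$ tends to zero, because $\nabla\wedge v=i\omega\eps\vE_0$ there. Hence $\|\tE\|_G\to0$.
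\end{proof}

\begin{proof}[Proof of Theorem \ref{scheme}]
Both sides of \eqref{two} depend on $t$ only through the factor $e^{-2\tau t}$, so we may take $t=h_D(\rho)$. Let $(\vE_0,\vH_0)$ be the solution \eqref{form} multiplied by $e^{-\tau t}$, and put
\[
g=e^{\tau(x\cdot\rho-h_D(\rho))},\qquad m=\|g\|_D .
\]
Note that $g\le1$ on $D$. Choose $x_0\in\partial D$ with $x_0\cdot\rho=h_D(\rho)$. Since $D$ is Lipschitz, the set $D\cap B(x_0,1/\tau)$ has volume at least $c\tau^{-3}$, and $g\ge e^{-1}$ on it. Thus
\begin{equation}\label{m}
c\tau^{-3}\le m^2\le C .
\end{equation}
H\"older's inequality, the embedding $H^1(\Omega)\subset L^6(\Omega)$ and Proposition \ref{cgo} give
\[
\|gR\|_D+\|gQ\|_D\le C\|g\|_{L^3(D)}\le Cm^{2/3}\le C\tau^{1/2}m .
\]
By \eqref{amp} it follows that, for large $\tau$,
\[
\|\vE_0\|_D\le C\tau^{1/2}m,\qquad\|\vH_0\|_D\asymp\tau m .
\]
Lemma \ref{key} therefore applies along every sequence $\tau\to\infty$, and Lemma \ref{ident} yields $iI=(1+o(1))\,\omega\cM$. By definition $\cM\ge c\|\vH_0\|_D^2$, while \eqref{upper} now gives $\cM\le C\|\vH_0\|_D\,\cM^{1/2}$. Hence
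\[
iI\asymp\cM\asymp\|\vH_0\|_D^2\asymp\tau^2m^2,
\]
which is \eqref{two}. For general $t$, \eqref{two} and \eqref{m} give
\[
c\tau^{-1}e^{2\tau(h_D(\rho)-t)}\le iI_\rho(\tau,t)\le C\tau^2e^{2\tau(h_D(\rho)-t)} .
\]
This proves the two limits and \eqref{formula}.

Finally, if $\partial D$ is $C^2$, then $D$ contains a ball tangent to the plane $x\cdot\rho=h_D(\rho)$ at $x_0$. The cap of this ball within distance $1/\tau$ of the plane has volume at least $c\tau^{-2}$, and $g\ge e^{-1}$ on it. So $\tau^2m^2\ge c$, which is the last assertion.
\end{proof}

\begin{remark}
In \cite{Z} the supporting plane is assumed to touch $\partial D$ at a single point, where the Gaussian curvature is nonzero. The slice of $D$ at depth $s$ then has area at most $Cs$. So $m^2\le C\tau^{-2}$, and $iI_\rho(\tau,h_D(\rho))\asymp1$. As $I$ is purely imaginary, the positivity asserted in \cite{Z} refers to $i\omega I$.
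\end{remark}

\section{Enclosing magnetic-soft obstacles}
Replace the last condition in \eqref{bvp} by $\nu\wedge\vE|_{\partial D}=0$, and let $\omega$ be non-resonant for this problem. The following result completes the proof of Theorem \ref{main}.

\begin{theorem}\label{soft}
Theorem \ref{scheme} holds for magnetic-soft obstacles, with $-iI_\rho$ in place of $iI_\rho$.
\end{theorem}

\begin{proof}
The second condition in \eqref{refl} becomes $\nu\wedge\tE=-\nu\wedge\vE_0$ on $\partial D$. This requires two changes.

In Lemma \ref{ident}, the proofs of \eqref{upper}, \eqref{recip} and \eqref{diag} did not use the condition on $\partial D$. Formula \eqref{recip} now reads $I=-[\tE,\tH]-\overline{[\vE_0,\vH_0]}$, so $-iI=\omega(\cM-\cE)$.

In Lemma \ref{key}, the reflected field tends weakly to zero as before. Let $v=T\tH$ everywhere, and let $u$ equal $-\vE_0$ in $D$, $\tE$ in $G$, and $0$ outside $\Omega$. The traces match, so \eqref{hel} holds. The integral over $D$ again tends to zero, this time because $\|u\|_D=\|\vE_0\|_D\to0$.

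The proof of Theorem \ref{scheme} now applies with $-iI$ in place of $iI$.
\end{proof}

\begin{remark}
For impenetrable obstacles, Kar and Sini \cite{KS} use the opposite polarization, $|\eta|\asymp\tau$ and $|\theta|\le C$. The proof covers this as well, since Proposition \ref{cgo} needs only $|\eta|+|\theta|\le C\tau$. In the proof of Lemma \ref{key} one now has $\|\vH_0\|_D\to0$. The fields still tend weakly to zero, and one writes the last integral of \eqref{hel} as
\[
\int_{\R^3}(\nabla\wedge u)\cdot\overline v\,dx=i\omega\int_G\mu|\tH|^2\,dx+O(\|\vH_0\|_D).
\]
Thus $\cM/\cE\to0$, and Theorems \ref{scheme} and \ref{soft} hold with the sign of the indicator reversed.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABDG} C. Amrouche, C. Bernardi, M. Dauge and V. Girault, \emph{Vector potentials in three-dimensional non-smooth domains}, Math. Methods Appl. Sci. \textbf{21} (1998), 823--864.

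\bibitem{C} A. P. Calder\'on, \emph{On an inverse boundary value problem}, Seminar on Numerical Analysis and its Applications to Continuum Physics, Soc. Brasil. Mat., Rio de Janeiro, 1980, 65--73.

\bibitem{HPS} B. Harrach, V. Pohjola and M. Salo, \emph{Monotonicity and local uniqueness for the Helmholtz equation}, Anal. PDE \textbf{12} (2019), 1741--1771.

\bibitem{HLZ} R. Hiptmair, J. Li and J. Zou, \emph{Universal extension for Sobolev spaces of differential forms and applications}, J. Funct. Anal. \textbf{263} (2012), 364--382.

\bibitem{I} M. Ikehata, \emph{How to draw a picture of an unknown inclusion from boundary measurements. Two mathematical inversion algorithms}, J. Inverse Ill-Posed Probl. \textbf{7} (1999), 255--271.

\bibitem{I2} M. Ikehata, \emph{Reconstruction of the support function for inclusion from boundary measurements}, J. Inverse Ill-Posed Probl. \textbf{8} (2000), 367--378.

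\bibitem{I3} M. Ikehata, \emph{Revisiting the probe and enclosure methods}, Inverse Problems \textbf{38} (2022); arXiv:2112.11645.

\bibitem{KS} M. Kar and M. Sini, \emph{Reconstruction of interfaces using CGO solutions for the Maxwell equations}, J. Inverse Ill-Posed Probl. \textbf{22} (2014); arXiv:1310.6577.

\bibitem{KLS} R. Kuan, Y.-H. Lin and M. Sini, \emph{The enclosure method for the anisotropic Maxwell system}, SIAM J. Math. Anal. \textbf{47} (2015), 3488--3527.

\bibitem{Mo} P. Monk, \emph{Finite Element Methods for Maxwell's Equations}, Oxford University Press, 2003.

\bibitem{Mu} F. Murat, \emph{Compacit\'e par compensation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{5} (1978), 489--507.

\bibitem{OPS} P. Ola, L. P\"aiv\"arinta and E. Somersalo, \emph{An inverse boundary value problem in electrodynamics}, Duke Math. J. \textbf{70} (1993), 617--653.

\bibitem{OS} P. Ola and E. Somersalo, \emph{Electromagnetic inverse problems and generalized Sommerfeld potentials}, SIAM J. Appl. Math. \textbf{56} (1996), 1129--1145.

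\bibitem{SY} M. Sini and K. Yoshida, \emph{On the reconstruction of interfaces using complex geometrical optics solutions for the acoustic case}, Inverse Problems \textbf{28} (2012), 055013; corrigendum, \textbf{29} (2013), 039501.

\bibitem{SU} J. Sylvester and G. Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math. \textbf{125} (1987), 153--169.

\bibitem{Ta} L. Tartar, \emph{Compensated compactness and applications to partial differential equations}, Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV, Pitman, 1979, 136--212.

\bibitem{Z} T. Zhou, \emph{Reconstructing electromagnetic obstacles by the enclosure method}, Inverse Probl. Imaging \textbf{4} (2010); arXiv:0908.4075.

\end{thebibliography}
\end{document}
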